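# Transition to hydrodynamics in colliding fermion clouds at finite amplitude and down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when collisions lock the dipolar oscillations of two degenerate fermion clouds in harmonic traps whose frequencies differ by a small amount $\Delta\omega$. The nonlinear quantum Boltzmann equation is analysed in three dimensions, without linearization or moment closure. The relevant temperature is given by $T_f^2\simeq T^2+(2/\pi^2)(A/R)^2T_F^2$, where $A$ is the initial displacement and $R$ the cloud radius. We prove that locking sets in when the equilibrium collision rate at $T_f$ is of order $\Delta\omega\,T_f/T_F$, and that it never occurs with an actual collision rate of lower order. The shift of the transition on cooling is therefore linear in $T$ at small amplitude, but stops at a floor set by the amplitude. Collisional locking survives at $T=0$, where linear response excludes it.

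## 1. Introduction

Dipolar oscillations are a direct probe of collisions in a trapped mixture. When two components have different trap frequencies, they oscillate independently if collisions are rare and lock to one frequency if collisions are frequent. This transition has been observed in two Zeeman states of $^{40}$K [1], in a boson-fermion mixture [2] and recently in a Dy-K mixture [3]. DeMarco and Jin [4] also found that Pauli blocking of the damping weakens as the oscillation amplitude grows.

Toschi *et al* [5, 6] simulated the kinetic equations at temperatures down to $0.2\,T_F$. They found that cooling moves the transition to lower collision rates, for both of the initial conditions examined in [6]. Analytical treatments assume small amplitudes and project the dynamics on the positions and momenta of the two centres of mass [3, 7–9]. In that framework Bamler and Rosch [9] showed that collisional locking requires the drag rate to exceed the detuning. The drag rate varies as $T^2$ and the number of collisions as $T^3$, so this criterion suggests a threshold linear in $T$ and no collisional locking at $T=0$. Solutions beyond such projections are available for the linearized equation of a uniform gas [10]. It is also known, from studies of expanding clouds, that a deformed Fermi surface allows collisions at zero temperature [11, 12].

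In this paper we locate the transition for the nonlinear equation, with upper and lower bounds that agree up to numerical factors. The bounds hold for small detuning in the degenerate regime, uniformly in the ratio of amplitude to temperature. They prove the shift reported in [6] and give its law. They also show that the shift ends at $T/T_F\sim A/R$, below which the threshold is fixed by the initial condition.

The main step is an inequality that bounds the relative current of the two species by the entropy production. The entropy-production estimates of [13] for fermions require $1-f$ to stay away from zero, and so degenerate in a cold Fermi sea. Ours needs no such condition. We borrow three general ideas: the control of fluctuations by relative entropy [14], the smoothing produced by averages over collisions [15], and the bound on a current in terms of entropy production and jump rate [16].

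Section 2 sets up the model and derives the two estimates on which the analysis rests. Section 3 proves the locking criterion and applies it to in-phase and kicked oscillations. Section 4 summarizes the results and their limits.

## 2. The model and its analysis in 3D

We take $N$ atoms of mass $m$ in each of two spin states $j=1,2$, in isotropic traps of frequencies $\omega_{1,2}=\omega(1\pm\delta)^{1/2}$. Thus $\Delta\omega\simeq\delta\,\omega$, and $\omega$ is the hydrodynamic frequency of [6]. The units of time, energy, momentum and length are $1/\omega$, $E_F=k_BT_F=\hbar\omega(6N)^{1/3}$, $\hbar k_F=(2mE_F)^{1/2}$ and $R=\hbar k_F/m\omega$. The single-particle energies are then $\varepsilon_j=p^2+\omega_j^2r^2$, and the distributions satisfy $\int f_j\,d\tau=1$ with $d\tau=(6/\pi^3)\,d^3r\,d^3p$.

With $\bar f=1-f$ and an inter-species scattering length $a$, the kinetic equations are

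$$
(\partial_t+\mathbf p\cdot\nabla_{\mathbf r}-\omega_j^2\,\mathbf r\cdot\nabla_{\mathbf p})f_j=\kappa\,(\bar f_jG_j^+-f_jG_j^-),\qquad \kappa=\frac{(k_Fa)^2E_F}{\pi^2\hbar\omega}. \tag{1}
$$

A collision takes $\mathbf p_{1,2}=\mathbf q\pm k\mathbf n$ into $\mathbf p_{3,4}=\mathbf q\pm k\mathbf n'$, and

$$
G_1^+(\mathbf p_1)=\int d^3p_2\,d\mathbf n'\,|\mathbf p_1-\mathbf p_2|\,\bar f_2(\mathbf p_2)f_1(\mathbf p_3)f_2(\mathbf p_4).
$$

Here $d\mathbf n$ is the normalized measure on the unit sphere. The rate $G_1^-$ follows by exchanging $f$ and $\bar f$, and $G_2^\pm$ by exchanging the species. These are the equations of [6] without the mean field, whose neglect is discussed in Section 4.

We put

$$
\alpha(\mathbf n)=f_1(\mathbf q+k\mathbf n)f_2(\mathbf q-k\mathbf n),\qquad \beta(\mathbf n)=\bar f_1(\mathbf q+k\mathbf n)\bar f_2(\mathbf q-k\mathbf n),
$$

and $W=\alpha(\mathbf n)\beta(\mathbf n')$, $W'=\alpha(\mathbf n')\beta(\mathbf n)$. The collision rate per atom and the entropy production are

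$$
\Gamma(t)=\frac{6\kappa}{\pi^3}\int d^3r\,d\Omega\;W,\qquad 
\mathcal D(t)=\frac{3\kappa}{\pi^3}\int d^3r\,d\Omega\,(W-W')\ln\frac{W}{W'}, \tag{2}
$$

with $d\Omega=64\pi k^3\,d^3q\,dk\,d\mathbf n\,d\mathbf n'$.

Our results are a priori estimates. They concern solutions with $0\le f_j\le1$ that obey the balance laws for particle number, momentum and energy, and the $H$ theorem. For Lemma 2 the solution is taken to be a limit of successive approximations in which $G^\pm$ are evaluated on the preceding iterate. A cut-off of the cross-section at large $k$ may be used in that construction and then removed (see [17] for the cut-off equation).

Initially each cloud is in equilibrium at temperature $T\ge0$ and is displaced along $z$ by $A_j$. We define the amplitude $A>0$ by

$$
A^2=\tfrac12(\omega_1^2A_1^2+\omega_2^2A_2^2),
$$

so that the displacements add the energy $2A^2$. Let $\theta=T_f/T_F$ be the temperature of the undisplaced equilibrium with the same total energy. We write this equilibrium and the deviation from it as

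$$
F_j=(e^{x_j}+1)^{-1},\qquad x_j=(\varepsilon_j-\mu_j)/\theta,\qquad g_j=f_j-F_j .
$$

We assume throughout that $\eta=\theta+\delta$ is small. The letters $c$ and $C$ denote positive numerical constants that may change from line to line. They never depend on $\kappa$, $\delta$, $T$ or $A_j$.

The Sommerfeld expansion gives $\mu_j=1+O(\eta)$ and $\mu_1-\mu_2=O(\delta)$. It also gives the heat capacity $2\pi^2T[1+O(\eta^2)]$ for the two species together. Hence

$$
\theta^2-T^2=\frac{2}{\pi^2}A^2\,[1+O(\eta^2)],\qquad A\le3\theta . \tag{3}
$$

Let $s(f|F)=f\ln(f/F)+\bar f\ln(\bar f/\bar F)$ and $H(t)=\sum_j\int s(f_j|F_j)\,d\tau$. Since $f$ and $F$ have the same energy and particle numbers, $H$ is the difference of their entropies. A displacement does not change the entropy, so $H(0)=2\pi^2(\theta-T)[1+O(\eta^2)]$. The $H$ theorem and (3) then give

$$
H(t)+\int_0^t\mathcal D\,dt'\le 5A^2/\theta . \tag{4}
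$$

### 2.1. Entropy bounds

For real $y$ one has the Legendre inequality $yg\le s(f|F)+\ln(\bar F+Fe^y)-yF$. The last two terms have a non-negative sum. Adding that sum for $y$ and for $-y$, we obtain for $y\ge0$

$$
y|g|\le s(f|F)+\Psi(x,y),\qquad \Psi=\ln\!\left[1+\frac{\sinh^2(y/2)}{\cosh^2(x/2)}\right]. \tag{5}
$$

The function $\Psi$ is the second difference of $\ln\cosh(x/2)$ with step $y$, so $\int\Psi\,dx=y^2$. It also satisfies $\Psi\le y^2e^{y-|x|}$.

Take $y=\gamma(1+|x|)$ with $0<\gamma\le1/2$. The density of states grows only polynomially, so $\int\Psi\,d\tau\le C\gamma^2\theta$. The choice $\gamma=\min\{1/2,(H/\theta)^{1/2}\}$ gives

$$
\sum_j\int(1+|x_j|)\,|g_j|\,d\tau\le C\big[(\theta H)^{1/2}+H\big]\le CA, \tag{6}
$$

where the last step uses (3) and (4). In particular, the centre-of-mass positions $z_j$ and velocities $v_j=\dot z_j$ never exceed $CA$ in modulus.

### 2.2. Relative current and entropy production

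We now work at a fixed position and rescale momenta so that the two local chemical potentials are $1\pm\Delta$. In this subsection, therefore, $x_{1,2}=(p^2-1\mp\Delta)/\theta$. Brackets denote averages over $\mathbf n$, and double brackets averages over $\mathbf n$ and $\mathbf n'$. We define

$$
\mathbf J=\int\mathbf p\,(f_1-f_2)\,d^3p,\qquad \mathfrak h=\sum_j\int s(f_j|F_j)\,d^3p,\qquad b=(\theta\mathfrak h)^{1/2},
$$

$$
D(\mathbf q,k)=\big\langle\!\big\langle(\sqrt W-\sqrt{W'})^2\big\rangle\!\big\rangle,\qquad \mathfrak d=\int D\,k^3\,d^3q\,dk .
$$

**Lemma 1.** *If $\theta$ and $|\Delta|$ are below a numerical constant, then for any measurable $0\le f_j\le1$ and any $0<\lambda\le1$,*

$$
|\mathbf J|\le C\left[\lambda b+(\theta^{1/4}+|\Delta|)(b+\mathfrak h)+\Big(\frac{\mathfrak d}{\lambda\theta}\Big)^{1/2}\right]. \tag{7}
$$

*Proof.* The idea is to use the collision spheres on which occupied and empty pairs are equally likely. On those spheres, Pauli blocking cannot protect a relative current.

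*(i) An inequality on each sphere.* Set

$$
M=\langle\alpha-\beta\rangle,\qquad \mathbf Y=\langle\mathbf n(\alpha-\beta)\rangle,\qquad \sigma=\langle\alpha+\beta\rangle,\qquad \sigma\boldsymbol\nu=\langle\mathbf n(\alpha+\beta)\rangle .
$$

Then $|\boldsymbol\nu|\le1$, and we put $\boldsymbol\nu=0$ if $\sigma=0$. The products $f_1f_2$ cancel in $\alpha-\beta$, so the first two quantities are linear in the distributions:

$$
M=\langle(f_1+f_2)(\mathbf q+k\mathbf n)\rangle-1,\qquad \mathbf Y=\langle\mathbf n\,(f_1-f_2)(\mathbf q+k\mathbf n)\rangle .
$$

Direct expansion gives $\sigma(\mathbf Y-M\boldsymbol\nu)=2\langle\!\langle\mathbf n(W-W')\rangle\!\rangle$. We also have $\langle\!\langle(\sqrt W+\sqrt{W'})^2\rangle\!\rangle\le4\langle\alpha\rangle\langle\beta\rangle\le\sigma^2$. The Cauchy–Schwarz inequality therefore yields

$$
|\mathbf Y-M\boldsymbol\nu|\le2\sqrt D . \tag{8}
$$

*(ii) Comparison with equilibrium.* We restrict $\mathbf q$ to the shell $\mathcal A=\{1/4\le q\le1/2\}$. We restrict $k$ to the interval $I_q=[K-\ell,K+\ell]$, where $K=(1-q^2)^{1/2}$ and $\ell=\theta^{3/4}$. A subscript $e$ marks equilibrium values, and a subscript $*$ marks values at $k=K$.

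Put $\xi=q^2+k^2-1$ and $y=2k\,\mathbf q\cdot\mathbf n-\Delta$. The two colliding atoms have $x_{1,2}=(\xi\pm y)/\theta$, and $y$ is uniformly distributed over $[-2qk-\Delta,\,2qk-\Delta]$. The function $\alpha_e+\beta_e$ has three properties:

- It is even in $y$.
- It is at least $(1+e)^{-2}$ for $|y|\le\theta$.
- It is at most $2e^{-(|y|-|\xi|)/\theta}$.

The second property gives $\sigma_e\ge c\theta$. The vector $\boldsymbol\nu_e$ lies along $\mathbf q$ and is the weighted mean of $(y+\Delta)/2qk$. The odd term $y$ cancels, except on an end interval of length $2|\Delta|$ where the weight is $O(e^{-c/\theta})$. Thus

$$
\sigma_e\ge c\theta,\qquad |\boldsymbol\nu_e|\le C|\Delta|,\qquad M_e=-\frac{\xi}{2qk}\,[1+O(e^{-c/\theta})]. \tag{9}
$$

The last formula follows because $\alpha_e-\beta_e$ has a fixed sign and its integral over all real $y$ is $-2\xi$. We also have $|\partial_kM_e|\le C$, because $\langle F_j\rangle=(4qk)^{-1}\int_{(k-q)^2}^{(k+q)^2}F_j\,d(p^2)$.

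Let $\tilde M=M-M_e$, $\tilde{\mathbf Y}=\mathbf Y-\mathbf Y_e$ and

$$
L=\langle(|g_1|+|g_2|)(\mathbf q+k\mathbf n)\rangle .
$$

Each of $|\tilde M|$, $|\tilde{\mathbf Y}|$, $|\sigma-\sigma_e|$ and $|\sigma\boldsymbol\nu-\sigma_e\boldsymbol\nu_e|$ is at most $L$. It follows that $|\boldsymbol\nu-\boldsymbol\nu_e|\le2L/\sigma_e$. Since $D_e=0$, equation (8) gives $\mathbf Y_e=M_e\boldsymbol\nu_e$, and hence

$$
\tilde{\mathbf Y}=(\mathbf Y-M\boldsymbol\nu)+M(\boldsymbol\nu-\boldsymbol\nu_e)+\tilde M\boldsymbol\nu_e .
$$

Using (8) and (9) we find

$$
|\tilde{\mathbf Y}|\le C\big(|M|/\theta+|\Delta|\big)L+2\sqrt D . \tag{10}
$$

*(iii) Size and variation of the spherical means.* On a sphere, $p^2$ is uniformly distributed over an interval of length $4qk$. Averaging (5) and optimizing over a constant $y$ gives

$$
\langle|g_j|\rangle^2\le\frac{\theta}{qk}\,\langle s(f_j|F_j)\rangle .
$$

When the direction of $\mathbf q$ is also averaged, $\mathbf p=\mathbf q+k\mathbf n$ has the probability density $1/(8\pi qkp)$ on $k-q<p<k+q$. This density is bounded for our values of $q$ and $k$. With $\|\cdot\|$ the norm of $L^2(\mathcal A)$, we conclude that

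$$
\|L_*\|\le Cb . \tag{11}
$$

To control the dependence on $k$, we recall Kirchhoff's formula [18]. For any smooth $g$, the function $\psi=k\langle g(\mathbf q+k\mathbf n)\rangle$ solves $\partial_k^2\psi=\nabla_{\mathbf q}^2\psi$ with $\psi=0$ and $\partial_k\psi=g$ at $k=0$. The divergence theorem gives in addition

$$
\partial_k\big(k^2\langle\mathbf n\,g(\mathbf q+k\mathbf n)\rangle\big)=k\nabla\psi .
$$

We integrate the energy conservation law of the wave equation over $0<k<\varphi(\mathbf q)$. The result is

$$
\int\Big[(\partial_k\psi)^2+|\nabla\psi|^2+2\,\partial_k\psi\,\nabla\varphi\cdot\nabla\psi\Big]_{k=\varphi}d^3q=\int g^2\,d^3p .
$$

Choose $\varphi=K(q)+k'$ with $|k'|\le\ell$, continued as a constant for $q>1/2$. Its slope is at most $1/\sqrt3$, so

$$
\int_{\mathcal A}\big[(\partial_k\psi)^2+|\nabla\psi|^2\big]_{k=K+k'}\,d^3q\le3\int g^2\,d^3p . \tag{12}
$$

This extends by density to all square-integrable $g$. For almost every $\mathbf q$, the means are then absolutely continuous on $I_q$.

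We apply this to the four functions $g_1$, $g_2$, $|g_1|$ and $|g_2|$. On $I_q$, each of $\tilde M$, $\tilde{\mathbf Y}$ and $L$ differs from its value at $k=K$ by at most

$$
V(\mathbf q)=C\ell L_*+C\sum_g\int_{I_q}\big(|\partial_k\psi|+|\nabla\psi|\big)\,dk .
$$

Pinsker's inequality $s(f|F)\ge2g^2$, together with (11) and (12), gives

$$
\|V\|\le C\ell\,\mathfrak h^{1/2}=C\theta^{1/4}b . \tag{13}
$$

*(iv) Choice of the spheres.* Suppose first that $L_*+V<\ell/2$. By (9), $M_e$ takes opposite signs at $k=K\pm\ell/2$, with modulus at least $\ell/2$. Hence $M$ vanishes at some $k_0$ between these two points.

On the interval $[k_0,k_0+\lambda\theta]\subset I_q$ we have $|M|\le C\lambda\theta+2V$ and $L\le L_*+V$. We average (10) over this interval and write $\bar D=\int_{I_q}D\,dk$. This gives

$$
|\tilde{\mathbf Y}_*|\le V+C\big(\lambda+|\Delta|+V/\theta\big)(L_*+V)+2\big(\bar D/\lambda\theta\big)^{1/2}.
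$$

If instead $L_*+V\ge\ell/2$, then $|\tilde{\mathbf Y}_*|\le L_*\le2L_*(L_*+V)/\ell$.

We add the two bounds and integrate over $\mathcal A$, using (11), (13) and $\theta^{-3/4}b^2=\theta^{1/4}\mathfrak h$. The result is

$$
\int_{\mathcal A}|\tilde{\mathbf Y}_*|\,d^3q\le C\left[(\lambda+|\Delta|+\theta^{1/4})\,b+\theta^{1/4}\mathfrak h+\Big(\frac{\mathfrak d}{\lambda\theta}\Big)^{1/2}\right]. \tag{14}
$$

*(v) Recovery of the current.* We use the density found in step (iii) and the relation $\mathbf n\cdot\mathbf p=(p^2+k^2-q^2)/2k$. By rotational symmetry,

$$
\int_{\mathcal A}\tilde{\mathbf Y}_*\,d^3q=\int(g_1-g_2)\,\hat{\mathbf p}\,\chi(p)\,d^3p,\qquad 
\chi(p)=\int_{1/4}^{1/2}\frac{q\,(p^2+K^2-q^2)}{4K^2p^2}\,\mathbf 1_{|p-K|<q}\,dq .
$$

The function $\chi$ is bounded. It is smooth near $p=1$, where the indicator equals one, and $\chi(1)=3/64$. Therefore

$$
|\chi(p)-3p/64|\le C|p-1|\le C(\theta|x_j|+|\Delta|).
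$$

The argument leading to (6), applied in momentum space alone, gives $\int(1+|x_j|)|g_j|\,d^3p\le C(b+\mathfrak h)$. Since $\mathbf J=\int\mathbf p\,(g_1-g_2)\,d^3p$, we obtain

$$
\Big|\tfrac{3}{64}\mathbf J-\int_{\mathcal A}\tilde{\mathbf Y}_*\,d^3q\Big|\le C(\theta+|\Delta|)(b+\mathfrak h).
$$

Together with (14), this proves (7). ∎

### 2.3. The number of collisions

We return to the trapped gas. For integrands that depend on the energies only, the collision integral has the standard reduction (the uniform case of the formula in [19])

$$
\int d^3p_2\,d\mathbf n'\,|\mathbf p_1-\mathbf p_2|\,\Phi(p_3^2,p_4^2)=2\pi\iint_{p_3^2+p_4^2\ge p_1^2}\frac{\min_ip_i}{p_1}\,\Phi\;d(p_3^2)\,d(p_4^2). \tag{15}
$$

In equilibrium, and to leading order in $\eta$, it gives the collision rate

$$
\Gamma_f=\pi\kappa\theta^2\int(\pi^2+x_1^2)F_1\bar F_1\,d\tau=4\pi^3\kappa\theta^3 .
$$

Out of equilibrium we have the following bound.

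**Lemma 2.** *If $\kappa\theta^2t\le c\ln(2+\theta/A)$, then $\Gamma(t)\le C\kappa\theta^3$.*

*Proof.* Let $\rho(x)=e^{-|x|/2}(1+|x|)^{-2}$ and $B(t)=\max_j\sup|g_j|/\rho(x_j)$.

We first show that $B(0)\le CA/\theta$. The initial distribution is a Fermi function of an argument $x'$ that satisfies $|Tx'-\theta x|\le CA(1+\theta|x|)$. There are two cases.

- If $A/\theta$ is small, (3) gives $|x'-x|\le C(A/\theta)(1+|x|)\le(1+|x|)/4$. The mean value theorem then gives $|g|\le C(A/\theta)(1+|x|)e^{-3|x|/4}$.
- Otherwise, for $|x|\ge C$ the argument $x'$ has the sign of $x$ and $|x'|\ge3|x|/4$, with $|x'|=\infty$ at $T=0$. Hence $|g|\le Ce^{-3|x|/4}$.

Both cases give the claim.

Next let $w(x)=\rho(x)$ for $x\ge0$ and $w(x)=1$ for $x<0$. Then

$$
f\le C(1+B)\,w(x),\qquad \bar f\le C(1+B)\,w(-x),\qquad |g|\le B\,w(\pm x).
$$

We have $e^{x/2}w(x)\le C(1+|x|)^{-2}$, and a bound of this form is preserved by convolution. The triple convolution $w_3=w*w*w$ therefore obeys

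$$
w_3(x)\le Ce^{-x/2}(1+|x|)^{-2}.
$$

The weight $\min_ip_i/p_1$ in (15) is at most one, and the sum of the variables $x$ of the two atoms is conserved in a collision. It follows that

$$
G^\pm\le C\theta^2(1+B)^3w_3(\pm x),\qquad |G^\pm-G_e^\pm|\le C\theta^2B(1+B)^2w_3(\pm x).
$$

Along a free trajectory $x$ is constant, and detailed balance turns (1) into

$$
\dot g=-\kappa(G^++G^-)\,g+\kappa\bar F(G^+-G_e^+)-\kappa F(G^--G_e^-).
$$

The first term only reduces $|g|$. Both $\bar Fw_3(x)$ and $Fw_3(-x)$ are at most $C\rho(x)$. Hence

$$
B(t)\le B(0)+C\kappa\theta^2\int_0^tB(1+B)^2\,dt' .
$$

The same inequality links consecutive iterates, starting from $F$. By induction every iterate, and so their limit, is bounded by the solution of the corresponding integral equation. While that solution remains of order one, it is at most $C(A/\theta)e^{C\kappa\theta^2t}$. Thus $B\le C$ on the stated time interval.

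Finally,

$$
\Gamma=\kappa\int f_1G_1^-\,d\tau\le C\kappa\theta^2\int(1+|x_1|)^{-4}\,d\tau\le C\kappa\theta^3,
$$

because the density of states is quadratic in the energy. ∎

## 3. Dipolar oscillations

We follow the clouds for one beat period $t_b=2\pi/\delta$. The degree of locking, the counted collision rate and the reduced coupling are

$$
\Lambda^2=\frac1{A^2t_b}\int_0^{t_b}(v_1-v_2)^2\,dt,\qquad \Gamma_q=\frac1{t_b}\int_0^{t_b}\Gamma\,dt,\qquad X=\frac{\kappa\theta^2}{\delta}=\frac{\Gamma_f}{4\pi^3\delta\theta}.
$$

Free motion, $v_j=-\omega_jA_j\sin\omega_jt$, gives $\Lambda=1+O(\delta)$ for every choice of $A_1$ and $A_2$. Perfect locking gives $\Lambda=0$. The rate $\Gamma_q$ is the one measured by direct counting in [6].

**Theorem.** *There is a numerical constant $\eta_0>0$ such that, for $\eta\le\eta_0$, any $\kappa>0$ and any ratio $T/A$ including zero:*

*(a)* $\Lambda\le C\,(X^{-1/3}+\eta^{1/4})$;

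*(b)* $|\Lambda-1|\le C\,[(\Gamma_q/\delta\theta)^{1/2}+\eta]$;

*(c) if $X\le c\ln(2+\theta/A)$, then $\Gamma_q\le CX\delta\theta$.*

*Proof of (a).* Let $u(r)=(\mu_1+\mu_2)/2-r^2$. We split the trap into a bulk $u\ge C_0\eta$ and an outer region, with $C_0$ a large constant.

In the outer region $p^2\le\theta|x_j|+C\eta$. By (6), this region contributes at most $C\eta^{1/2}A$ to $|v_1-v_2|$.

In the bulk the local chemical potentials are $u\pm O(\delta)$. After momenta are divided by $\sqrt u$, Lemma 1 applies with temperature $\theta/u$ and $|\Delta|\le C\delta/u$. Under this rescaling $\mathbf J$, $\mathfrak h$ and $\mathfrak d$ are divided by $u^2$, $u^{3/2}$ and $u^{7/2}$ respectively. In trap units the lemma thus reads

$$
|\mathbf J|\le C\left[\lambda u^{3/4}(\theta\mathfrak h)^{1/2}+\eta^{1/4}\big(u^{1/2}(\theta\mathfrak h)^{1/2}+u^{1/4}\mathfrak h\big)+u^{3/4}\Big(\frac{\mathfrak d}{\lambda\theta}\Big)^{1/2}\right].
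$$

All the powers of $u$ are positive, and the bulk has bounded volume. Moreover $\int\mathfrak h\,d^3r\le CH$. The inequality $(W-W')\ln(W/W')\ge4(\sqrt W-\sqrt{W'})^2$ gives $\kappa\int\mathfrak d\,d^3r\le C\mathcal D$. Integrating over the bulk and using (3) and (4), we obtain at each time

$$
|v_1-v_2|\le C\left[(\lambda+\eta^{1/4})A+\Big(\frac{\mathcal D}{\kappa\lambda\theta}\Big)^{1/2}\right]. \tag{16}
$$

We take the root mean square over $[0,t_b]$ and use (4) once more:

$$
\Lambda\le C\big[\lambda+\eta^{1/4}+(\lambda X)^{-1/2}\big].
$$

For $X\ge1$ we choose $\lambda=X^{-1/3}$. For $X<1$ the claim follows from $|v_j|\le CA$.

*Proof of (b).* Consider the functions $\phi_j=(\omega_jz+ip_z)\mathbf 1_{\varepsilon_j<2}$. They are bounded by $\sqrt2$, and along free trajectories they rotate exactly as $e^{-i\omega_jt}$.

The logarithmic mean does not exceed the arithmetic mean, so

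$$
(W-W')^2\le\tfrac12(W+W')(W-W')\ln(W/W').
$$

By (1), (2) and the Cauchy–Schwarz inequality,

$$
\Big|\frac{d}{dt}\Big(e^{i\omega_jt}\!\int\phi_jf_j\,d\tau\Big)\Big|\le\sqrt2\,\frac{6\kappa}{\pi^3}\int d^3r\,d\Omega\,|W-W'|\le2(\Gamma\mathcal D)^{1/2}.
$$

The equilibrium $F_j$ has no dipole moment, and $\sqrt{\varepsilon_j}\le C\theta x_j$ for $\varepsilon_j\ge2$. By (6), the integral $\int\phi_jf_j\,d\tau$ therefore differs from $\omega_jz_j+iv_j$ by at most $C\theta A$. Integrating in time and using (4), we find for all $t\le t_b$

$$
\big|\omega_jz_j+iv_j-\omega_jA_je^{-i\omega_jt}\big|\le CA\big[(\Gamma_q/\delta\theta)^{1/2}+\theta\big]. \tag{17}
$$

Comparison with the free value of $\Lambda$ gives (b).

*Proof of (c).* This is Lemma 2 with $\kappa\theta^2t_b=2\pi X$. ∎

Let us call the clouds locked when $\Lambda\le1/2$, and reduce $\eta_0$ if necessary. The theorem then has three consequences, which we state in physical units.

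First, there are numerical constants $0<X_-<X_+$ with the following property. The clouds are locked for $X\ge X_+$, by (a), and are not locked for $X\le X_-$, by (b) and (c). The transition is thus confined to

$$
\Gamma_f\asymp\Delta\omega\left[\Big(\frac{T}{T_F}\Big)^2+\frac{2}{\pi^2}\Big(\frac AR\Big)^2\right]^{1/2},\qquad\text{equivalently}\qquad (k_Fa)^2\asymp\frac{\hbar\,\Delta\omega\,E_F}{(k_BT_f)^2}. \tag{18}
$$

Here $\asymp$ means that the ratio of the two sides lies between two positive numerical constants. As $\eta\to0$, the parameter $\Lambda$ tends to $0$ if $X\to\infty$ and to $1$ if $X\to0$.

Second, by (b), every locked evolution has

$$
\Gamma_q\ge c\,\Delta\omega\,\max\{T/T_F,\;A/R\}, \tag{19}
$$

whatever the scattering length. At fixed amplitude, no amount of cooling removes this floor.

Third, suppose that $A/R$ is below a small fixed multiple of $T/T_F$. Then (c) applies at $X=X_+$, so there is a locked evolution with $\Gamma_q\le C\Delta\omega\,T/T_F$. In this range the least counted collision rate that produces locking is $\asymp\Delta\omega\,T/T_F$. This proves the shift found in [5, 6], in the degenerate regime and for the nonlinear equation.

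### 3.1. In-phase oscillations

It remains to identify the locked motion. We return to reduced units and put $z=(z_1+z_2)/2$, $\zeta=(z_1-z_2)/2$ and $Z=z+i\dot z$. Collisions conserve the total momentum, so $\ddot z+z=-\delta\zeta$ exactly. An integration by parts gives

$$
Z(t)e^{it}-Z(0)=-\delta\big[\zeta e^{it'}\big]_0^t+\delta\int_0^t\dot\zeta\,e^{it'}dt' .
$$

For any initial displacements and $t\le t_b$, it follows that

$$
|Z(t)-Z(0)e^{-it}|\le(\pi\Lambda+C\delta)A . \tag{20}
$$

Now take $A_1=A_2=A$. Shifting each cloud to its own centre of mass in phase space leaves its entropy unchanged. By the $H$ theorem this entropy is at least the initial one, so the shifted state has at least the equilibrium energy at temperature $T$. Energy conservation then gives $\sum_j(\omega_j^2z_j^2+v_j^2)\le2A^2$, which implies

$$
|Z|^2+\zeta^2+\dot\zeta^2\le(1+C\delta)A^2 .
$$

Combining this with (20), where now $Z(0)=A$, we obtain $\zeta^2+\dot\zeta^2\le C(\Lambda+\delta)A^2$. Therefore

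$$
|z_j(t)-A\cos t|\le CA\,(\Lambda+\delta)^{1/2},\qquad t\le t_b . \tag{21}
$$

Well above the threshold, both clouds thus oscillate at the hydrodynamic frequency with almost no loss of amplitude over a whole beat period.

This includes two initially sharp Fermi seas at $T=0$. For them, (18) gives a finite critical scattering length proportional to $1/A$. The critical length of linear response is instead proportional to $1/T$ and diverges.

The simulations of [6] used $N=10^4$ and a displacement of one oscillator length, so that $A/R\simeq0.11$. The two terms in (18) are then equal at $T\simeq0.05\,T_F$. This is far below the values $0.3\,T_F$ and $0.6\,T_F$ studied there, which is consistent with the reported insensitivity to the initial condition. The comparison is qualitative, since we do not claim that those parameters satisfy $\eta\le\eta_0$.

### 3.2. Kicked oscillations

We next displace only the first cloud, so that $A_2=0$ and $\theta^2\simeq T^2+A_1^2/\pi^2$.

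For $X\le X_-$, equation (17) and part (c) show that the first cloud follows its free motion up to a relative error $C(X^{1/2}+\theta)$. The amplitude induced in the second cloud is at most $C|A_1|(X^{1/2}+\theta)$. The first cloud therefore acts as an almost unperturbed drive, as in the master/slave regime of [6].

For large $X$ we use (20) with $Z(0)=A_1/2$, together with $v_{1,2}=\dot z\pm\dot\zeta$ and part (a). For both species we obtain

$$
\left[\frac1{t_b}\int_0^{t_b}\Big(v_j+\frac{A_1}{2}\sin t\Big)^2dt\right]^{1/2}\le C|A_1|\,(X^{-1/3}+\eta^{1/4}). \tag{22}
$$

The two clouds share the kick equally and move at the hydrodynamic frequency. The change between the two behaviours occurs at the threshold (18), with the same constants $X_\pm$ as for in-phase oscillations.

## 4. Summary and concluding remarks

We have located the locking transition of two degenerate fermion clouds directly from the nonlinear kinetic equation. The threshold is governed by the temperature $T_f$ that the gas would have if the energy of the oscillation were turned into heat. It decreases linearly on cooling as long as $T/T_F\gg A/R$, and saturates below that temperature. The proof uses only the conservation of $\varepsilon_j$ by the free flow and the harmonic motion along $z$. It therefore applies also to anisotropic traps with the same ratio $\omega_1/\omega_2$ on each axis, once each coordinate is scaled by its Thomas–Fermi radius.

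The results have three limitations.

- The constants $X_\pm$ and $\eta_0$ have not been evaluated, and the exponents in part (a) are not claimed to be optimal.
- When $A/R$ is comparable to $T/T_F$ or larger, the sufficient condition for locking is expressed through $a$ or $\Gamma_f$. For the counted rate of a locked evolution we have proved only the lower bound (19) in that range.
- We have omitted the mean field. It shifts the dipolar frequencies by an amount of order $k_Fa\,\omega$ and can itself lock the clouds [9]. At the threshold (18), with $\delta$ and $\theta$ fixed, $k_Fa$ decreases as $N^{-1/6}$, so the model is appropriate to large clouds.

The floor can be tested by measuring the critical scattering length as a function of the displacement in a deeply degenerate mixture. According to (18), it should cross over from a plateau to a $1/A$ law when $A/R$ exceeds a value of order $T/T_F$.
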